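\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Peng--Timmons theorem on increasing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For a graph $G$ on the positive integers, write $G_n$ for its restriction to the first $n$ vertices. The path Tur\'{a}n number $p(k)$ is the supremum of $\liminf_{n\to\infty} e(G_n)/n^2$ over all such graphs with no increasing path of $k$ edges. Erd\H{o}s conjectured that $p(k)=\frac14(1-\frac1k)$. Dudek and R\"{o}dl found the first counterexamples, and Peng and Timmons used twelve computer-verified constructions to show that the conjecture fails for $4\le k\le 15$. We prove their theorem by hand, with one construction built from the words $1144$, $2224$ and $1333$. It gives $p(k)\ge\frac14(1-\frac1k)+\frac{1}{256k^2}$ for every $k\ge4$, and so raises their lower bound on $p(4)$ from $\frac{3}{16}+\frac{1}{584064}$ to $\frac{3}{16}+\frac{1}{4096}$. We also give a short proof of their upper bound $p(4)\le\frac14$.
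\end{abstract}


\section{Introduction}

Consider a graph $G$ on $\mathbb{N}=\{1,2,\dots\}$, and write $G_n$ for the subgraph induced on $[n]=\{1,\dots,n\}$. A path $i_1i_2\cdots i_{k+1}$ with $i_1<i_2<\dots<i_{k+1}$ is called an \emph{increasing path of length $k$}, and a graph without one is called \emph{$I_k$-free}. Put
\[
p(G)=\liminf_{n\to\infty}\frac{e(G_n)}{n^2}
\qquad\text{and}\qquad
p(k)=\sup\{p(G): G\text{ is $I_k$-free}\}.
\]
The study of the \emph{path Tur\'{a}n number} $p(k)$ began in 1962 with the following result.

\begin{theorem}[Czipszer, Erd\H{o}s, Hajnal \cite{CEH}]
For every $k\ge2$ one has $p(k)\ge\frac14\left(1-\frac1k\right)$, with equality for $k=2$ and $k=3$.
\end{theorem}

Erd\H{o}s conjectured that equality always holds (see \cite{PT} for the history). The first counterexamples appeared in 2008.

\begin{theorem}[Dudek, R\"{o}dl \cite{DR}]
One has $p(16)>\frac14\left(1-\frac1{16}\right)$, and $p(k)>\frac14+\frac1{200}$ whenever $k\ge162$.
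\end{theorem}

Peng and Timmons then showed that the conjecture fails already at $k=4$.

\begin{theorem}[Peng, Timmons \cite{PT}]\label{pt}
For $4\le k\le15$ one has $p(k)>\frac14\left(1-\frac1k\right)$. Moreover, $p(4)\ge\frac3{16}+\frac1{584064}$.
\end{theorem}

Their proof associates a graph with an integer matrix, and bounds the density of this graph by the minimum of a piecewise rational function. It then takes a different matrix for each of the twelve values of $k$, obtained by randomized or ad hoc search, and evaluates the minima in Mathematica. We know of no other proof in the literature. The purpose of this note is to give a short proof, with no computer and no case analysis, of a statement that contains Theorem~\ref{pt}.

\begin{theorem}\label{main}
For every $k\ge4$,
\[
p(k)\ge\frac14\left(1-\frac1k\right)+\frac{1}{256k^2}.
\]
In particular, $p(4)\ge\frac3{16}+\frac1{4096}$.
\end{theorem}

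We keep the encoding of graphs by sequences from \cite{DR}, and the arrangement of short \emph{atoms} in geometrically growing \emph{blocks} from \cite{PT}, which builds on \cite{DR}. The new ingredient is a choice of three atoms for which the edges between different blocks have \emph{exactly} the conjectured density. Only the edges inside a block then need attention. A complete block has a surplus of edges, and an incomplete block has a deficit of at most the same order. If the blocks grow slowly, the accumulated surplus pays for the one incomplete block, wherever it is cut. No minimization is needed, and the calculation is the same for all $k$.

That the conjecture should fail for all $k\ge4$ was anticipated in \cite{PT}. We have not optimized our constant, and most of the numerical bounds computed in \cite{PT} for $5\le k\le15$ on the way to Theorem~\ref{pt} are larger than ours.

The other theorem of \cite{PT} also has a short proof, which we include.

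\begin{theorem}[Peng, Timmons \cite{PT}]\label{upper}
One has $p(4)\le\frac14$.
\end{theorem}

Section~\ref{sequences} recalls how a sequence defines a graph. Section~\ref{construction} gives the construction and states the one lemma we need, Section~\ref{lemma proof} proves it, and Section~\ref{sizes} deduces Theorem~\ref{main}. Section~\ref{ub}, which is independent of the rest, proves Theorem~\ref{upper}. None of the proofs relies on a quoted result.


\section{Sequences}\label{sequences}

Following Dudek and R\"{o}dl \cite{DR}, we turn a sequence $C=c_1c_2\cdots$ with terms in $[k]$ into a graph on $\mathbb{N}$ by joining $i<j$ whenever $c_i<c_j$. The terms increase strictly along any increasing path, so this graph is $I_k$-free. If $\mathcal{S}_C(n)$ denotes its number of edges inside $[n]$, then
\begin{equation}\label{reduction}
p(k)\ge\liminf_{n\to\infty}\frac{\mathcal{S}_C(n)}{n^2}.
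\end{equation}

For finite sequences $X=x_1\cdots x_s$ and $Y=y_1\cdots y_t$, let $e(X,Y)$ be the number of pairs $(i,j)$ with $x_i<y_j$. This is the number of edges between a copy of $X$ in $C$ and a disjoint, later copy of $Y$. We write $XY$ for concatenation and $X^a$ for $a$ consecutive copies of $X$.


\section{Proof of Theorem \ref{main}}

\subsection{Constructing the Sequence}\label{construction}

Fix $k\ge4$. Let $T$ be the sequence $5\,6\cdots k$, which is empty when $k=4$. Our three \emph{atoms}, each of length $k$, are
\[
D_1=1144\,T,\qquad D_2=2224\,T,\qquad D_3=1333\,T.
\]
Given positive integers $m_1,m_2,\dots$, define the \emph{blocks} $B_r$ and the sequence $C$ by
\[
B_r=D_1^{m_r}D_2^{m_r}D_3^{m_r},\qquad C=B_1B_2B_3\cdots.
\]

\begin{lemma}\label{count}
If the $N$th atom of $C$ lies in the block $B_r$, then
\[
\mathcal{S}_C(kN)\ge\binom k2\binom N2+m_1^2+\dots+m_{r-1}^2-m_r^2.
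\]
\end{lemma}

\subsection{Proof of Lemma \ref{count}}\label{lemma proof}

We first check that $e(D_i,D_j)=\binom k2+w_{i,j}$, where
\[
W=(w_{i,j})=\begin{pmatrix}-2&2&0\\0&-3&3\\2&1&-3\end{pmatrix}.
\]
For $k=4$, a direct count shows that the matrix $(e(D_i,D_j))$ has rows $(4,8,6)$, $(6,3,9)$ and $(8,7,3)$, as required. For larger $k$, each term $s\ge5$ of $D_j$ exceeds exactly $s-1$ terms of $D_i$, so every entry increases by $4+\dots+(k-1)=\binom k2-6$.

Give the \emph{weight} $w_{i,j}$ to each pair of atoms of $C$ in which the earlier atom is a $D_i$ and the later one is a $D_j$. Ignoring the edges inside atoms, we see that $\mathcal{S}_C(kN)$ is at least $\binom k2\binom N2$ plus the total weight of the pairs among the first $N$ atoms.

Every column of $W$ sums to zero, and every block contains $D_1$, $D_2$ and $D_3$ equally often. So the pairs that a given atom forms with the atoms of any earlier block have total weight zero, and only pairs within a block remain.

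The first $N$ atoms meet a block $B_s$ in an initial segment $D_1^aD_2^bD_3^c$, where $m_s\ge a\ge b\ge c\ge0$. The pairs in this segment have total weight
\[
-2\binom a2-3\binom b2-3\binom c2+2ab+3bc\ \ge\ -a^2+2ab-\frac32(b-c)^2.
\]
For $s<r$ we have $a=b=c=m_s$, and the right side equals $m_s^2$. For $s=r$ it is at least $-a^2\ge-m_r^2$, because $(b-c)^2\le ab$. Summing over $s\le r$ proves the lemma. \hfill\rule{0.5em}{0.5em}

\subsection{Choosing the Block Sizes}\label{sizes}

Take $m_r=\lceil(6/5)^r\rceil$. For large $n$, put $N=\lfloor n/k\rfloor$ and let $B_r$ be the block containing the $N$th atom. Then $r\to\infty$ as $n\to\infty$, and summing two geometric series gives
\[
\sum_{s<r}m_s^2=\left(\frac{25}{11}+o(1)\right)m_r^2,
\qquad
N\le3\sum_{s\le r}m_s=(18+o(1))\,m_r.
\]
By Lemma~\ref{count},
\[
\mathcal{S}_C(n)\ge\binom k2\binom N2+\left(\frac{14}{11}-o(1)\right)m_r^2
\ge\left(\frac{k(k-1)}4+\frac{14}{11\cdot18^2}-o(1)\right)N^2.
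\]
Since $N/n\to1/k$ and $\frac{14}{11\cdot18^2}=\frac7{1782}>\frac1{256}$, Theorem~\ref{main} follows from (\ref{reduction}). \hfill\rule{0.5em}{0.5em}

\bigskip

\noindent\textbf{Remark:} Read as four-sided dice, $1144$, $2224$ and $1333$ are intransitive: each loses to the next, cyclically, more often than it wins. Intransitive dice were popularized by Gardner \cite{G}, and these three belong to the family with fixed face sum studied in \cite{CGGLM}. This explains the choice of atoms. The dice have equal face sums and together use each symbol equally often, which makes the columns of $W$ sum to zero. Listing them along the cycle gives a complete block its surplus.


\section{Proof of Theorem \ref{upper}}\label{ub}

We use two standard devices: covering a $4$-colorable graph by two bipartite graphs, and logarithmic averaging.

Let $G$ be $I_4$-free. As in \cite{DR}, let $c_n\in[4]$ be the largest number of vertices on an increasing path that ends at $n$, so that $c_i<c_j$ for every edge $ij$ with $i<j$. Say that such an edge \emph{enters} a set $A$ if $i\notin A$ and $j\in A$. Every edge enters at least one of the sets
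\[
U=\{n:c_n\in\{2,4\}\},\qquad V=\{n:c_n\in\{3,4\}\}.
\]
Indeed, it enters $U$ if $(c_i,c_j)$ is $(1,2)$ or $(3,4)$, and it enters $V$ otherwise.

If $n$ is the $t$th smallest element of a set $A$, then at most $n-t$ edges entering $A$ have larger endpoint $n$. Moreover $(n-t)/n^2\le1/(4t)$, because $(n-2t)^2\ge0$. Let $d_n=e(G_n)-e(G_{n-1})$ be the number of edges with larger endpoint $n$. Applying these bounds to $U$ and to $V$ gives
\[
\sum_{n=1}^N\frac{d_n}{n^2}\le2\sum_{t=1}^N\frac1{4t}=\frac12\ln N+O(1).
\]
On the other hand, summation by parts gives
\[
\sum_{n=1}^N\frac{d_n}{n^2}
=\frac{e(G_N)}{N^2}+\sum_{n=1}^{N-1}\frac{e(G_n)}{n^2}\cdot\frac{2n+1}{(n+1)^2}
\ge(2p(G)-o(1))\ln N.
\]
Letting $N\to\infty$, we obtain $p(G)\le\frac14$. \hfill\rule{0.5em}{0.5em}


\end{document}
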